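# FENE chains in a nonhomogeneous fluid: global weak solutions without centre-of-mass diffusion, and the vanishing-diffusion limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrett and Süli constructed global weak solutions for FENE-type bead–spring chains in an incompressible fluid with variable density, viscosity and drag, provided the centre-of-mass diffusion coefficient $\varepsilon$ is positive. We remove this proviso without adding any hypothesis. More precisely, we prove that as $\varepsilon\to0$ every sequence of weak solutions has a subsequence converging strongly to a weak solution of the non-diffusive system. The result holds for any number of springs, in two and three dimensions, and for large initial data of finite entropy.

## 1. Introduction

### 1.1 The model

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain, let $T>0$, and put $Q=(0,T)\times\Omega$. A chain with $K\ge1$ springs has configuration $q=(q_1,\dots,q_K)\in D=D_1\times\dots\times D_K$, where each $D_i\subset\mathbb R^d$ is a bounded open ball centred at $0$. The Maxwellian is $M=\prod_i M_i$, where $M_i$ is the probability density on $D_i$ proportional to $e^{-U_i(|q_i|^2/2)}$.

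For a $d\times d$ matrix $G$ write $Gq=(Gq_1,\dots,Gq_K)$. Let $\mathbb A=(4\lambda)^{-1}A\otimes I_d$, where $A$ is the Rouse matrix. The polymer density is written as $\psi=\zeta Mf$, where $\zeta=\zeta(\rho)$ is the drag coefficient. Problem $(\mathrm P_\varepsilon)$ is

$$\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \operatorname{div}u=0,\tag{1.1}$$

$$\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p=\operatorname{div}\big(\mu\nabla^su+k\zeta\,\mathsf T(f)\big)+\rho F,\tag{1.2}$$

$$M\big[\partial_t(\zeta f)+\operatorname{div}_x(\zeta fu)-\varepsilon\Delta_xf\big]=\operatorname{div}_q\big(M[\mathbb A\nabla_qf-\zeta f\,(\nabla u)q]\big),\tag{1.3}$$

with the no-slip condition for $u$, no-flux conditions for $f$, and initial data $(\rho_0,u_0,f_0)$. Here $\nabla^s$ is the symmetric gradient and

$$\mathsf T(f)=\sum_{i=1}^K\int_DMf\,U_i'(\tfrac12|q_i|^2)\,q_i\otimes q_i\,dq .$$

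The isotropic part of the Kramers stress has been absorbed into $p$.

We use the hypotheses of [BS2], except that the viscosity $\mu=\mu(\rho,\varrho)$ may also depend on the polymer number density $\varrho=\int_D\psi\,dq$.

**(H1)** The potentials $U_i\in C^1\cap W^{2,\infty}_{\rm loc}$ are nonnegative and $U_i(0)=0$. For some $\gamma_i>1$,
$$M_i\asymp\operatorname{dist}(q_i,\partial D_i)^{\gamma_i},\qquad U_i'(\tfrac12|q_i|^2)\asymp\operatorname{dist}(q_i,\partial D_i)^{-1}.$$
The matrix $A$ is symmetric with least eigenvalue $a_0>0$, and $k,\lambda>0$.

**(H2)** We have $0<\rho_-\le\rho_0\le\rho_+$, and $u_0\in L^2(\Omega)$ is divergence free. The force satisfies $F\in L^2(0,T;L^\varkappa(\Omega))$, with $\varkappa>1$ if $d=2$ and $\varkappa=6/5$ if $d=3$. The function $\mu$ is continuous, $\zeta$ is $C^1$, and $0<\mu_-\le\mu\le\mu_+$, $0<\zeta_-\le\zeta\le\zeta_+$.

**(H3)** We have $f_0\ge0$ and $\int_{\Omega\times D}M\zeta(\rho_0)f_0=1$. With $\mathcal F(s)=s\log s-s+1$,
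$$\int_{\Omega\times D}M\mathcal F(f_0)<\infty,\qquad \omega:=\operatorname*{ess\,sup}_{x\in\Omega}\int_DMf_0\,dq<\infty .$$

Let $V=\{v\in H^1_0(\Omega)^d:\operatorname{div}v=0\}$. A subscript $M$ on a function space denotes the weight $M$.

**Definition.** For $\varepsilon\ge0$, a *weak solution* of $(\mathrm P_\varepsilon)$ is a triple $(\rho,u,f)$ with the following properties.

1. $\rho\in C([0,T];L^1(\Omega))$ with $\rho_-\le\rho\le\rho_+$, and $u\in L^\infty(0,T;L^2)\cap L^2(0,T;V)$.
2. $f\ge0$, $\int_DMf\,dq\le\omega$ a.e. in $Q$, and $\nabla_q\sqrt f\in L^2_M(Q\times D)$. If $\varepsilon>0$, also $\nabla_x\sqrt f\in L^2_M(Q\times D)$.
3. Equations (1.1)–(1.3) hold weakly, with their initial data. The test functions vanish at $t=T$ and belong respectively to $C^\infty(\overline Q)$, $W^{1,1}(0,T;V)$ and $C^\infty(\overline{Q\times D})$.
4. For a.e. $t$,

$$\begin{aligned}&\int_\Omega\rho|u|^2(t)+2k\int_{\Omega\times D}M\zeta\mathcal F(f)(t)+\int_0^t\!\!\int_\Omega\mu|\nabla^su|^2\\&\qquad+\int_0^t\!\!\int_{\Omega\times D}M\Big(8k\varepsilon|\nabla_x\sqrt f|^2+\frac{a_0k}\lambda|\nabla_q\sqrt f|^2\Big)\\&\quad\le\int_\Omega\rho_0|u_0|^2+2k\int_{\Omega\times D}M\zeta(\rho_0)\mathcal F(f_0)+C_F\int_0^t\|F\|_{\varkappa}^2 .\end{aligned}\tag{1.4}$$

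Here $C_F=C_F(\Omega,\varkappa,\rho_+,\mu_-)$ is the constant in [BS2, Theorem 5.1].

### 1.2 Previous results

Barrett and Süli treated chains with $\varepsilon>0$ and constant density in [BS1], and then proved the following.

**Theorem 0** ([BS2, Theorem 5.1]). *Assume (H1)–(H3) and $\mu=\mu(\rho)$. For every $\varepsilon\in(0,1]$, problem $(\mathrm P_\varepsilon)$ has a weak solution.*

He and Süli [HS] simplified the proof and allowed $\mu=\mu(\rho,\varrho)$, again with $\varepsilon>0$. In these works the term $\varepsilon\Delta_xf$ supplies the spatial compactness needed for the product $f\,\nabla u$.

For $\varepsilon=0$, Lions and Masmoudi [LM] treated the corotational dumbbell model. Masmoudi [M] proved global existence for the full FENE dumbbell model, that is, for $K=1$ with constant density, viscosity and drag. Besides finite entropy, he assumes
$$\int_\Omega\Big(\int_D\psi_0\log^2\frac{\psi_0}{\varrho_0M}\,dq\Big)^{1/2}dx<\infty.\tag{1.5}$$
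He asks whether (1.5) can be removed, and also raises the question of the limit $\varepsilon\to0$. Recently Peng [P] extended the non-diffusive dumbbell theory to molecules with internal states. The existence result there retains a $\log^2$ condition, and the strong compactness result assumes that the viscous dissipation has no defect.

### 1.3 New results

**Theorem 1 (vanishing centre-of-mass diffusion).** *Assume (H1)–(H3). Let $\varepsilon_n>0$ tend to $0$, and let $(\rho_n,u_n,f_n)$ be any weak solutions of $(\mathrm P_{\varepsilon_n})$. There are a subsequence and a weak solution $(\rho,u,f)$ of $(\mathrm P_0)$ such that the following convergences hold strongly:*

- *$\rho_n\to\rho$ in $C([0,T];L^p(\Omega))$ and $f_n\to f$ in $L^p(Q;L^1_M(D))$, for $1\le p<\infty$;*
- *$u_n\to u$ in $L^2(Q)$;*
- *$\nabla u_n\to\nabla u$ and $\mathsf T(f_n)\to\mathsf T(f)$ in $L^p(Q)$, for $1\le p<2$.*

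Combining Theorems 0 and 1 gives the existence theorem.

**Theorem 2.** *Under the hypotheses of Theorem 0, problem $(\mathrm P_0)$ has a weak solution.*

To my knowledge, Theorem 1 is new even for $K=1$ and constant density. Theorem 2 goes beyond [M] in three respects: it allows any number of springs, it allows rough variable density with variable viscosity and drag, and it does not require (1.5). We retain the condition $\gamma_i>1$ of [BS2]. For homogeneous dumbbells, [M] also covers $0<\gamma_1\le1$, which we do not treat.

### 1.4 Method

Following [LM, M], we extract an identity for the defect of $\nabla u_n$ from the momentum equation and propagate compactness along the DiPerna–Lions flow. We carry out both steps differently, using the Young measure of $(\nabla u_n,f_n)$, with $f_n$ regarded as an $L^1_M(D)$-valued function.

Section 3 proves that along a single trajectory this measure must be a Dirac mass. The tool is the jointly convex function
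$$(f-g)^2\,\frac{\log(f+g+\Lambda)}{f+g+\Lambda}.$$
For $f\gg g$ it behaves like the entropy, and so retains the cancellation between stretching and stress. Its growth requires only finite initial entropy.

Section 4 proves the defect identity. For constant density, such identities can be obtained by solenoidal Lipschitz truncation [BDS]. Here we control $\partial_t(\rho u)$ rather than $\partial_tu$, and $\rho$ is merely bounded. We use a square-function estimate for half a time derivative instead.

Section 5 combines the two results. Auxiliary notation in Sections 3 and 4 is local to each section.

## 2. The configuration space

Put $\delta(q)=\operatorname{dist}(q,\partial D)$ and $U(q)=\sum_iU_i(|q_i|^2/2)$, so that $\nabla M=-M\nabla U$. Hardy's inequality
$$\int_0^\ell s^{\gamma-2}h^2\,ds\le\frac4{(\gamma-1)^2}\int_0^\ell s^\gamma |h'|^2\,ds\qquad(\gamma>1,\ h(\ell)=0),$$
applied radially in each $q_i$ after a cutoff, gives
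$$\int_DM\frac{h^2}{\delta^2}\le C\int_DM(h^2+|\nabla h|^2).\tag{2.1}$$
Together with Rellich's theorem, this shows that $H^1_M(D)$ embeds compactly in $L^2_M(D)$.

Define
$$\mathcal X=\Big\{f\in L^1_M(D):f\ge0,\ \int_DMf\le\omega\Big\},\qquad \mathcal I(f)=\int_DM\Big(1+f+\frac{|\nabla f|^2}{1+f}\Big),$$
with $\mathcal I(f)=\infty$ if $f\notin W^{1,1}_{\rm loc}(D)$. The space $\mathcal X$ is Polish in the norm topology. The functional $\mathcal I\ge1$ is convex. Its sublevel sets are compact, by the compact embedding applied to $\sqrt{1+f}$.

By (H1), $|\mathsf T(h)|\le C\int_DM|h|/\delta$. Thus (2.1) and the Cauchy–Schwarz inequality give, for $f,g\in\mathcal X$,
$$\int_DM\frac{1+f}{\delta^2}+\Big(\int_DM|\nabla f|\Big)^2+|\mathsf T(f)|^2\le C\,\mathcal I(f),\tag{2.2}$$
$$|\mathsf T(f)-\mathsf T(g)|^2\le C\|f-g\|_{L^1_M}\big(\mathcal I(f)+\mathcal I(g)\big).\tag{2.3}$$

Fix cutoffs $\chi_j\in C_c^\infty(D)$ with $0\le\chi_j\le1$, $\chi_j=1$ on $\{\delta>1/j\}$, and $|\nabla\chi_j|\le C/\delta$. Let $\mathbb M_0$ denote the trace-free $d\times d$ matrices. Integrating by parts with these cutoffs gives
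$$\int_DM\,Gq\cdot\nabla h=G:\mathsf T(h)\quad\text{if }G\in\mathbb M_0\text{ and }|\nabla h|+|h|/\delta\in L^1_M(D).\tag{2.4}$$

For $Y\in L^\infty(0,T)$ and $B\in L^1(0,T)$, we say that *$Y'\le B$ with initial value $Y_0$* if
$$-\int_0^T\eta'Y\le\eta(0)Y_0+\int_0^T\eta B$$
for all nonnegative $\eta\in W^{1,1}(0,T)$ vanishing near $T$. This implies $Y(t)\le Y_0+\int_0^tB$ for a.e. $t$.

## 3. Rigidity along a trajectory

Fix a symmetric positive definite matrix $\mathbb B$ on $\mathbb R^{Kd}$ and set
$$J(G,f)=\mathbb B\nabla f-f\,Gq,\qquad a_\varphi(f)=\int_DMf\varphi,\qquad b_\varphi(G,f)=-\int_DMJ(G,f)\cdot\nabla\varphi .$$

**Proposition 3.** *Let $f_0\in\mathcal X$ satisfy $\int_DM\mathcal F(f_0)<\infty$. Let $(\nu_t)_{0<t<T}$ be a measurable family of probability measures on $\mathbb M_0\times\mathcal X$. Write $\langle\cdot\rangle$ for integration in $(G,f)$ against $\nu_t$, and put $\bar G=\langle G\rangle$ and $\tilde G=G-\bar G$. Assume:*

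*(i) $\int_0^T\langle|G|^2+\mathcal I(f)\rangle\,dt<\infty$.*

*(ii) For some $c>0$ and a.e. $t$, $\langle\tilde G:\mathsf T(f)\rangle\le-c\langle|\tilde G|^2\rangle$.*

*(iii) For every $\varphi\in C^1_c(D)$ and every convex $\theta\in C^1(\mathbb R)$,*
$$\langle\theta(a_\varphi)\rangle'\le\langle\theta'(a_\varphi)\,b_\varphi\rangle\quad\text{with initial value }\theta(a_\varphi(f_0)).$$

*Then $\nu_t$ is a Dirac mass for a.e. $t$.*

**Proof.**

**Step 1: a comparison solution.** There is a measurable $g:(0,T)\to\mathcal X$ with $\mathcal I(g)\in L^1(0,T)$ and
$$a_\varphi(g(t))=a_\varphi(f_0)+\int_0^tb_\varphi(\bar G,g)\qquad(\varphi\in C_c^1(D),\ \text{a.e. }t).\tag{3.1}$$

To construct it, take bounded $G_j\to\bar G$ in $L^2(0,T)$. The standard variational theory in $H^1_M\subset L^2_M$ gives a solution of $M\partial_tg_j=\operatorname{div}(MJ(G_j,g_j))$ with the no-flux condition and datum $\min(f_0,j)$. Testing with $\min(g_j,0)$ and with $1$ shows that $g_j(t)\in\mathcal X$. Testing with $\log(1+g_j)$ gives
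$$\frac d{dt}\int_DM\mathcal F(1+g_j)+\frac\beta2\int_DM\frac{|\nabla g_j|^2}{1+g_j}\le C\omega|G_j|^2,$$
where $\beta$ is the least eigenvalue of $\mathbb B$.

A subsequence therefore converges weakly in $L^1_M((0,T)\times D)$ to some $g$, and $\mathcal I(g)\in L^1$ by convexity and lower semicontinuity. For smooth $\varphi$ of compact support,
$$b_\varphi(G,f)=\int_Df\,\big[\operatorname{div}(M\mathbb B\nabla\varphi)+M\,Gq\cdot\nabla\varphi\big].\tag{3.2}$$
The moments of $g_j$ converge weakly-* in $L^\infty(0,T)$, so we obtain (3.1) for such $\varphi$. Density and (2.2) give it for all $\varphi\in C^1_c(D)$.

**Step 2: the functional.** For $\Lambda\ge e^2$, $\kappa\in[0,1]$ and $z=(f,g)\in[0,\infty)^2$, put
$$w=f-g,\qquad s=f+g+\Lambda,\qquad\sigma(s)=\frac s{\log s}+\kappa s,\qquad\Phi^\kappa(f,g)=\frac{w^2}{\sigma(s)} .$$
We omit $\kappa$ when it is fixed. For $s\ge e^2$ we have $0\le s\sigma'\le\sigma$ and $0\le-s^2\sigma''\le\sigma$.

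Let $H=D^2\Phi$. In a direction in which $w$ and $s$ have derivatives $\dot w$ and $\dot s$, the quadratic form $H$ equals
$$\frac2\sigma\Big(\dot w-\frac{w\sigma'}\sigma\dot s\Big)^2-\frac{w^2\sigma''}{\sigma^2}\dot s^2 .$$
Hence $\Phi$ is convex. Taking $(\dot w,\dot s)=(w,s-\Lambda)$ and then $(-1,1)$, and using $|w|\le s$, we obtain
$$H(z,z)\le3\Phi(f,g),\qquad g^2\Phi_{gg}\le\frac{9g^2}{\sigma(s)}\le9\Phi(0,g).\tag{3.3}$$
If $\kappa>0$, then also $|D\Phi|\le C/\kappa$ and $|H|\le C/(\kappa s)$.

Define
$$P^\kappa=f\Phi_f+g\Phi_g-\Phi=\frac{w^2(\sigma-s\sigma'+\Lambda\sigma')}{\sigma^2}.$$
Since $\sigma-s\sigma'=s/\log^2s$, we have $0\le P^\kappa\le(1+\Lambda)s$. For $\kappa=0$,
$$P^0-w=-\frac{w(2g+\Lambda)}s+\Lambda(\log s-1)\frac{w^2}{s^2}.$$
Using $2g+\Lambda\le2s$ and $\log^2s\le s$, we conclude that
$$|P^0-w|^2\le C_\Lambda(1+g)\frac{w^2}s\le C_\Lambda(1+g)\,\Phi^0(f,g).\tag{3.4}$$

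**Step 3: a chain rule.** Let $\kappa>0$ and
$$Y_\kappa(t)=\Big\langle\int_DM\Phi^\kappa(f,g(t))\Big\rangle .$$
This is a bounded function. In this step and the next we use only (i) and (iii), and we allow the initial datum in (iii) to be any $f_*\in\mathcal X$. We claim that
$$Y_\kappa'\le-\Big\langle\int_DM\big[J(G,f)\cdot\nabla(\Phi_f(z))+J(\bar G,g)\cdot\nabla(\Phi_g(z))\big]\Big\rangle\tag{3.5}$$
with initial value $\int_DM\Phi(f_*,f_0)$.

First take $0\le\varphi\in C_c^1(D)$, and let $y(t)=a_\varphi(g(t))\ge0$, which is absolutely continuous by (3.1). Let $j\ge0$ be a mollifier supported in $(0,\infty)$. For $y_1\ge0$, apply (iii) with $\theta=\Phi(\cdot,y_1)$, extended affinely to negative arguments, and with the test function $\eta(t)j(y_1-y(t))$. Integrate in $y_1$ and let $j$ tend to the Dirac mass. This gives
$$\langle\Phi(a_\varphi,y)\rangle'\le\big\langle\Phi_f(a_\varphi,y)\,b_\varphi(G,f)+\Phi_g(a_\varphi,y)\,b_\varphi(\bar G,g)\big\rangle\tag{3.6}$$
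with initial value $\Phi(a_\varphi(f_*),a_\varphi(f_0))$.

Now fix one of the cutoffs $\chi=\chi_j$. Let $h^r=h*\iota_r$ denote a standard mollification in $q$. For $q\in\operatorname{supp}\chi$ and small $r$, choose $\varphi=\iota_r(q-\cdot)/M$. Then, with $J=J(G,f)$,
$$a_\varphi(f)=f^r(q),\qquad b_\varphi(G,f)=\operatorname{div}J^r(q)-(\nabla U\cdot J)^r(q).$$
Multiply (3.6) by $\chi M$ and integrate in $q$. After an integration by parts, the first term inside the bracket on the right becomes
$$-\int\chi M\,\nabla(\Phi_f(z^r))\cdot J^r-\int M\Phi_f(z^r)\nabla\chi\cdot J^r+\int\chi M\Phi_f(z^r)\big[\nabla U\cdot J^r-(\nabla U\cdot J)^r\big].\tag{3.7}$$

Put $\Gamma=|G|^2+|\bar G|^2+\mathcal I(f)+\mathcal I(g)$. It is integrable for $d\nu_t\,dt$. Fix $(t,G,f)$ with $\Gamma<\infty$, and let $r\to0$.

Since $\Phi_f$ is bounded and $J\in L^1_{\rm loc}$, the second integral in (3.7) converges and the third tends to $0$. For the first, the bound on $H$ and the Cauchy–Schwarz inequality for the mollifier give
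$$|\nabla(\Phi_f(z^r))\cdot J^r|\le C_\kappa\frac{|\nabla z^r|^2+|J^r|^2}{s^r}\le C_\kappa\Big(\frac{|\nabla z|^2+|J|^2}s\Big)^r .$$
The right side converges in $L^1(\operatorname{supp}\chi)$. Hence the first integral converges by generalized dominated convergence. All three integrals are bounded by $C\Gamma$ uniformly in $r$, so the limit may also be taken under $d\nu_t\,dt$.

Finally let $j\to\infty$. By (2.2),
$$\int_DM\frac{|J|}\delta\le\Big(\int_DM\frac{|J|^2}{1+f}\Big)^{1/2}\Big(\int_DM\frac{1+f}{\delta^2}\Big)^{1/2}\le C\Gamma .$$
So the term containing $\nabla\chi_j$ tends to $0$ by dominated convergence. The main term converges because $\int_DM(|\nabla z|^2+|J|^2)/s\le C\Gamma$. The terms involving $\Phi_g$ are treated identically. The left side and the initial value converge because $\Phi$ is Lipschitz. This proves (3.5).

**Step 4: estimates.** Put $\mathcal D=\sum_lH(\partial_lz,\partial_lz)\ge0$, where $l$ runs over the $Kd$ configuration variables. The terms containing $\mathbb B$ contribute at most $-\beta\mathcal D$ to the integrand of (3.5). Since $\nabla P=f\nabla\Phi_f+g\nabla\Phi_g$, the remaining terms are
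$$f\,Gq\cdot\nabla\Phi_f+g\,\bar Gq\cdot\nabla\Phi_g=\tilde Gq\cdot\nabla P+\bar Gq\cdot\nabla P-g\,\tilde Gq\cdot\nabla\Phi_g .$$
The Cauchy–Schwarz inequality for $H$, together with (3.3), gives
$$|\nabla P|^2\le3\Phi(f,g)\mathcal D,\qquad g^2|\nabla\Phi_g|^2\le9\Phi(0,g)\mathcal D .$$

Set
$$W=\langle|\tilde G|^2\rangle,\qquad E_\kappa=\int_DM\Phi^\kappa(0,g).$$
Young's inequality and (2.4) now yield, for a.e. $t$,
$$Y_\kappa(t)\le\int_DM\Phi^\kappa(f_*,f_0)+\int_0^t\Big[\langle\tilde G:\mathsf T(P^\kappa)\rangle+C_1|\bar G|^2Y_\kappa+C_1E_\kappa W\Big].\tag{3.8}$$
The constant $C_1$ depends only on $\beta$ and $D$. In particular, it is independent of $\kappa$ and $\Lambda$.

**Step 5: conclusion.** The Dirac masses at $(\bar G(t),0)$ satisfy (i) and (iii) with $f_*=0$. For this family, (3.8) and Gronwall's lemma give
$$E_\kappa(t)\le\exp\Big(C_1\int_0^T|\bar G|^2\Big)\int_DMf_0^2\,\frac{\log(f_0+\Lambda)}{f_0+\Lambda}.$$
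The last integrand is integrable because $f_0$ has finite entropy, and it decreases to $0$ as $\Lambda\to\infty$. Fix $\Lambda$ so large that $C_1E_\kappa\le c/2$ for all $\kappa\in(0,1]$.

Return to the given family $\nu_t$. Now $f_*=f_0$, so the initial term in (3.8) vanishes. By (2.2) and $0\le P^\kappa\le(1+\Lambda)s$,
$$|\mathsf T(P^\kappa)|^2\le C_\Lambda\big(\mathcal I(f)+\mathcal I(g)\big).$$
Gronwall's lemma therefore bounds $Y_\kappa$ in $L^\infty(0,T)$ uniformly in $\kappa$. By monotone and dominated convergence, $Y_0$ is bounded and
$$Y_0(t)\le\int_0^t\Big[\langle\tilde G:\mathsf T(P^0)\rangle+C_1|\bar G|^2Y_0+\frac c2W\Big].$$

Write $P^0=f-g+(P^0-w)$. By (ii), the term $f$ contributes at most $-cW$. The term $g$ contributes nothing, because $\langle\tilde G\rangle=0$. By (3.4) and (2.2),
$$|\mathsf T(P^0-w)|^2\le C_\Lambda\int_DM\frac{1+g}{\delta^2}\int_DM\Phi^0\le C_\Lambda\,\mathcal I(g)\int_DM\Phi^0 .$$
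Since $g(t)$ does not depend on $(G,f)$, the last term contributes at most $C(W\,\mathcal I(g)\,Y_0)^{1/2}$. Hence
$$Y_0(t)+\frac c4\int_0^tW\le C\int_0^t\big(|\bar G|^2+\mathcal I(g)\big)Y_0 .$$
Gronwall's lemma gives $Y_0=W=0$ a.e. Thus $\nu_t$ is the Dirac mass at $(\bar G(t),g(t))$. ∎

## 4. A div–curl lemma with rough density

We use the following results of [DL]. For $u\in L^2(0,T;V)$, extended by zero, the continuity equation with datum $\rho_0$ has a unique bounded solution. This solution is renormalized, belongs to $C([0,T];L^2)$, and has constant $L^2$ norm.

**Proposition 4.** *Let $u_n$ be bounded in $L^\infty(0,T;L^2)$ and converge weakly to $u$ in $L^2(0,T;V)$. Let $\rho_n\in[\rho_-,\rho_+]$ solve the continuity equation with velocity $u_n$ and datum $\rho_0$. Let $S_n$ be bounded in $L^2(Q)^{d\times d}$, and suppose that*
$$\partial_t(\rho_nu_n)+\operatorname{div}(\rho_nu_n\otimes u_n)=\operatorname{div}S_n+\rho_nF\quad\text{in }\mathcal D'(0,T;V').$$
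*Then $u_n\to u$ in $L^2(Q)$ and $\rho_n\to\rho$ in $C([0,T];L^2)$, where $\rho$ is the density transported by $u$. If $(\nabla u_n,S_n)$ generates a Young measure, with variables $(G,S)$ and average $\langle\cdot\rangle$, then*
$$\langle S:(G-\nabla u)\rangle=0,\qquad\big\langle\operatorname{tr}[(G-\nabla u)^2]\big\rangle=0\qquad\text{a.e. in }Q.\tag{4.1}$$

**Proof.** In proving (4.1) we may pass to subsequences freely. Constants are independent of $n$, and we drop the index $n$ in the estimates of Steps 1 and 2.

Fix $\chi\in C_c^\infty(0,T)$. Put $v_n=\chi u_n$ and $m_n=\rho_nu_n$, both extended by zero to $\mathbb R^{1+d}$. Extend $\rho_n$ constantly in time outside $[0,T]$. With $\Delta_{\rm D}$ the Dirichlet Laplacian, set
$$\Sigma_n=\chi S_n-\nabla(-\Delta_{\rm D})^{-1}(\chi\rho_nF+\chi'm_n).$$
This sequence is bounded in $L^2(\mathbb R\times\Omega)$. On the whole time axis,
$$\frac d{dt}\int_\Omega\rho_nv_n\cdot\xi=\int_\Omega v_n\cdot(m_n\cdot\nabla)\xi-\int_\Omega\Sigma_n:\nabla\xi\qquad(\xi\in V).\tag{4.2}$$

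**Step 1: time differences and strong convergence.** Integrate (4.2) from $t$ to $s$. Subtract the continuity equation tested with the time-independent function $v(s)\cdot\xi\in W^{1,3/2}(\Omega)$. For $s,t$ outside a null set and all $\xi\in V$, this gives
$$\int_\Omega\rho(t)\big(v(s)-v(t)\big)\cdot\xi=\int_t^s\Big[-\int_\Omega\Sigma(\sigma):\nabla\xi+R(\sigma,s;\xi)\Big]d\sigma,\tag{4.3}$$
where
$$R(\sigma,s;\xi)=\int_\Omega\big(v(\sigma)-v(s)\big)\cdot(m(\sigma)\cdot\nabla)\xi-\int_\Omega\xi\cdot(m(\sigma)\cdot\nabla)v(s).$$

Let $y(t)=\|\nabla u_n(t)\|_2+\|\Sigma_n(t)\|_2$, extended by zero. It is bounded in $L^2(\mathbb R)$. The norms of $m$ and $v$ in $L^2,L^3,L^4,L^6$ are at most $C$, $Cy^{1/2}$, $Cy^{3/4}$, $Cy$, respectively. With $d_{\sigma s}=\|v(\sigma)-v(s)\|_3$, Hölder's inequality gives three bounds:
$$|R|\le C\min\begin{cases}y(\sigma)\,d_{\sigma s}\|\nabla\xi\|_2+y(\sigma)y(s)\|\xi\|_3,\\ d_{\sigma s}\|\nabla\xi\|_6+y(s)\|\xi\|_\infty,\\ \big(y(\sigma)^{3/2}+y(s)^{3/2}\big)\|\nabla\xi\|_2.\end{cases}\tag{4.4}$$

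Take $s=t+h$ and $\xi=v(t+h)-v(t)$, and put $\hat y=y(t)+y(t+h)$. The first bound gives
$$\|v(t+h)-v(t)\|_2^2\le C\hat y\int_t^{t+h}(y+y^2)+C\hat y^2\int_t^{t+h}y .$$
As functions of $t$, the first integral has $L^2$ norm at most $Ch^{1/2}$, and the second has supremum at most $Ch^{1/2}$. We recover Simon's estimate [S2] and, by interpolation with $L^2_tL^6_x$, its $L^3$ version:
$$\|v(\cdot+h)-v\|_{L^2_tL^2_x}\le Ch^{1/4},\qquad\|v(\cdot+h)-v\|_{L^2_tL^3_x}\le Ch^{1/8}.\tag{4.5}$$

By the compactness criterion of [S1], $v_n\to\chi u$ in $L^2$. Since $\chi$ is arbitrary and $u_n$ is bounded in $L^\infty_tL^2_x$, we get $u_n\to u$ in $L^2(Q)$. By uniqueness for the continuity equation, $\rho_n\to\rho$ in $C([0,T];L^2_{\rm weak})$. Conservation of the $L^2$ norm and continuity of $\rho$ upgrade this to $C([0,T];L^2)$. It follows that
$$\rho_nv_n\ \text{ and }\ \Sigma_n-\chi S_n\ \text{ converge in }L^2_{t,x},\qquad v_n\otimes m_n\ \text{ converges in }L^1_tL^2_x.\tag{4.6}$$

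**Step 2: a square-function estimate.** Choose a real $\vartheta\in C_c^\infty(-1,1)$ with $\int\vartheta=0$ and $\int_0^\infty|\hat\vartheta(h)|^2\,dh/h=1$. Let $P_h$ be convolution in time with $\vartheta_h=h^{-1}\vartheta(\cdot/h)$. Then $\int_0^\infty P_h^*P_h\,dh/h$ is the identity on $L^2$.

Let $\mathcal H=L^2((0,\infty),dh/h)$ and $\partial^{1/2}=|\partial_t|^{1/2}$. Define the $\mathcal H$-valued functions
$$\mathcal Aw=(h^{1/2}\partial_tP_hw)_{h>0},\qquad\mathcal Bw=(h^{-1/2}P_hw)_{h>0}.$$
Then $\mathcal A=\mathbf a\,\partial^{1/2}$ and $\mathcal B=\mathbf b\,\partial^{1/2}$, where $\mathbf a$ and $\mathbf b$ have the $\mathcal H$-valued symbols
$$i\operatorname{sgn}(\tau)|h\tau|^{1/2}\hat\vartheta(h\tau)\qquad\text{and}\qquad|h\tau|^{-1/2}\hat\vartheta(h\tau).$$
The $\mathcal H$-norms of these symbols, and of their images under $\tau\partial_\tau$, are finite and independent of $\tau\neq0$. By the Hilbert-valued Mikhlin theorem, $\mathbf a$, $\mathbf b$ and their adjoints are bounded on $L^r$ for $1<r<\infty$. Moreover, $\mathbf a^*\mathbf a=c_\vartheta\,\mathrm{Id}$ with $c_\vartheta>0$.

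Multiply (4.3) by $\vartheta_h'(t-s)$ and integrate in $s$. This gives
$$\int_\Omega\rho(t)\,\partial_tP_hv(t)\cdot\xi+\int_\Omega P_h\Sigma(t):\nabla\xi=R_h(t;\xi),\tag{4.7}$$
where $|R_h|$ is at most a constant times the average of $|R|$ over $\sigma,s\in(t-h,t+h)$. For $h<1$, all terms vanish outside $I=[-1,T+1]$.

Let $d_h(t)$ and $e_h(t)$ be the corresponding averages of $d_{\sigma s}$ and $y(\sigma)d_{\sigma s}$. Let $N=(\mathcal M(y^{3/2}))^{2/3}$, where $\mathcal M$ is the maximal function in time. By (4.5) and the maximal theorem,
$$\|d_h\|_{L^2}+\|e_h\|_{L^1}\le Ch^{1/8},\qquad\|N\|_{L^2}\le C .$$
The bounds (4.4) become
$$|R_h|\le C\min\big\{e_h\|\nabla\xi\|_2+N^2\|\xi\|_3,\ \ d_h\|\nabla\xi\|_6+N\|\xi\|_\infty,\ \ N^{3/2}\|\nabla\xi\|_2\big\}.\tag{4.8}$$

Take $\xi=h\partial_tP_hv(t)$ in (4.7). Then $\|\nabla\xi\|_2\le CN$. Also $\|\xi\|_3\le Cd_h$, because $\int\vartheta'=0$. Integrating against $dh/h$ over $(0,\eta)$, with $\eta\le1$, gives
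$$\|1_{h<\eta}\mathcal Av_n(t)\|_{L^2(\Omega;\mathcal H)}\le\alpha_n(t)+\beta_{n,\eta}(t),\tag{4.9}$$
where
$$\alpha_n^2=C\int_0^\infty\big(\|P_h\Sigma_n\|_2^2+\|h\partial_tP_h\nabla v_n\|_2^2\big)\frac{dh}h,\qquad\beta_{n,\eta}^2=C\int_0^\eta(Ne_h+N^2d_h)\frac{dh}h .$$

For the rest of this proof, $p=4/3$. Plancherel's theorem controls $\alpha_n$. For $\beta_{n,\eta}^2$, integrate in $h$ first and then use Hölder's inequality in $L^{2/3}_t$. The result is
$$\|\alpha_n\|_{L^2}\le C,\qquad\|\beta_{n,\eta}\|_{L^p}\le C\eta^{1/16}.\tag{4.10}$$

**Step 3: removing concentrations.** Call a sequence of Hilbert-valued functions on $\mathbb R^{1+d}$ *tame* if, for each $j\in\mathbb N$, it is the sum of a sequence bounded in every $L^r$, $1<r<\infty$, and a sequence with $L^2$ norms at most $1/j$. We use three facts.

* Linear operators bounded on every $L^r$, $1<r<\infty$, preserve tameness.
* A tame sequence has equi-integrable squares. If it tends to $0$ in $L^p$, then it tends to $0$ in $L^2$.
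* A bounded sequence in $L^2$ with fixed bounded support has a subsequence that is the sum of a tame sequence and a sequence tending to $0$ in $L^p$.

The first two follow from the definition and Hölder's inequality. The third is the standard decomposition obtained by truncating at slowly increasing heights [FMP, FM].

From now on write $v=\chi u$ and $z_n=v_n-v$. Then $z_n\to0$ in $L^2\cap L^p$. We have the pointwise bound
$$\|1_{h>\eta}\mathcal Aw\|_{\mathcal H}\le C\eta^{-1/2}\mathcal M|w|.\tag{4.11}$$
By (4.9)–(4.11), $\mathcal Av_n$ is bounded in $L^p(\mathbb R^{1+d};\mathcal H)$, and so $\mathcal Av$ belongs to this space.

Choose $\eta_n\to0$ with $\eta_n^{-1/2}\|z_n\|_p\to0$, and put $Y_n=1_{h<\eta_n}\mathcal Av_n$. Then $\mathcal Az_n-Y_n\to0$ in $L^p$. Applying $\mathbf a^*$, which is justified by first mollifying in time, we get
$$\partial^{1/2}z_n-c_\vartheta^{-1}\mathbf a^*Y_n\to0\quad\text{in }L^p.\tag{4.12}$$

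Split $Y_n$ using the weights $\alpha_n/(\alpha_n+\beta_{n,\eta_n})$ and $\beta_{n,\eta_n}/(\alpha_n+\beta_{n,\eta_n})$. By (4.9) and (4.10), the first part is bounded in $L^2$ and the second tends to $0$ in $L^p$. Both are supported in $I\times\overline\Omega$. Consequently, along a subsequence, each of $z_n$, $\nabla z_n$ and $\partial^{1/2}z_n$ is tame up to a sequence tending to $0$ in $L^p$.

Put
$$\|w\|_{E_r}=\|w\|_r+\|\nabla w\|_r+\|\partial^{1/2}w\|_r,\qquad\mathcal J=(1-\Delta+|\partial_t|)^{-1/2},$$
with norms taken over $\mathbb R^{1+d}$. By the Marcinkiewicz multiplier theorem, $\mathcal J$ is bounded from $L^r$ to $E_r$. We have $z_n=\mathcal JZ_n$, where
$$Z_n=\mathcal Jz_n-\sum_l(\partial_l\mathcal J)\partial_lz_n+(\partial^{1/2}\mathcal J)\partial^{1/2}z_n .$$
Thus $Z_n-g_n\to0$ in $L^p$ for some tame sequence $g_n$. Since $Z_n$ is solenoidal, we may apply the Leray projection of $\mathbb R^d$ and assume that $g_n$ is solenoidal.

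Set $w_n=\mathcal Jg_n$. Then $w_n$, $\nabla w_n$ and $\partial^{1/2}w_n$ are tame, and
$$\|z_n-w_n\|_{E_p}\to0,\qquad\|w_n\|_2\to0,\qquad w_n\rightharpoonup0\ \text{ in }E_2.\tag{4.13}$$
By tameness of $g_n$, there are solenoidal fields $w_n^j$, bounded in every $E_r$ for fixed $j$, with $\|w_n-w_n^j\|_{E_2}\le C/j$. Pass to a diagonal subsequence and subtract their weak limits, whose $E_2$ norms are at most $C/j$. We may then also assume that $w_n^j\rightharpoonup0$ as $n\to\infty$.

**Step 4: the divergence corrector.** Let $\varphi\in C_c^\infty(B)$, where $B\Subset\Omega$ is a ball. Bogovskiĭ's right inverse of the divergence is bounded from the mean-zero functions in $L^r(B)$ to $W_0^{1,r}(B)$ for $1<r<\infty$ [G, Chapter III]. Let $\mathcal Cw$ be its value on the mean-zero part of $-\nabla\varphi\cdot w$. If $w\in H^1(\mathbb R^d)$ is solenoidal, then $\varphi w+\mathcal Cw\in V$. The operator $\mathcal C$ acts only in $x$ and is compact on $L^2$. We claim that
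$$\|\mathcal Cw_n\|_{E_2}\to0.\tag{4.14}$$
By (4.13), only $\partial^{1/2}\mathcal Cw_n$ needs attention.

For each $\theta>0$ there is $C_\theta$ such that
$$\|\mathcal C\xi\|_2\le\theta\|\xi\|_2+C_\theta\|\rho_n(t)\xi\|_{V'}\qquad\text{for all }\xi\in V,\ n,\ t.\tag{4.15}$$
Suppose not. Then there are $\xi_l\in V$ and densities $\hat\rho_l\in\{\rho_n(t)\}_{n,t}$ with $\|\xi_l\|_2=1$, $\|\mathcal C\xi_l\|_2\ge\theta$ and $\hat\rho_l\xi_l\to0$ in $V'$. By Step 1, the set of densities is precompact in $L^2$. So we may assume that $\hat\rho_l\to\hat\rho\ge\rho_-$ a.e. and $\xi_l\rightharpoonup\xi$ in $L^2$. Then $\xi$ lies in the $L^2$ closure of $V$, while $\hat\rho\xi$ is orthogonal to $V$. Hence $\int\hat\rho|\xi|^2=0$ and $\xi=0$. This contradicts the compactness of $\mathcal C$.

By (4.7) and the third bound in (4.8),
$$\|\rho_n(t)(\mathcal Av_n)_h(t)\|_{V'}\le Ch^{1/2}(N+N^{3/2}).$$
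Combining this with (4.15), (4.9) and (4.10), we obtain
$$\|\mathcal CY_n\|_{L^p(I;L^2(\Omega;\mathcal H))}\le C\theta+CC_\theta\,\eta_n^{1/2}.$$
Thus $\mathcal CY_n\to0$ in $L^p$. By (4.12) and (4.13), $\partial^{1/2}\mathcal Cw_n\to0$ in $L^p$. This sequence is tame, so it tends to $0$ in $L^2$. This proves (4.14).

**Step 5: testing the equation.** The bilinear forms
$$\mathcal Q_n(w,\xi)=\int_I\int_\Omega\rho_n\,(\mathcal Aw,\mathcal B\xi)_{\mathcal H}$$
are uniformly bounded on $E_2\times E_2$. Fix $j$ and put $\xi_n=\varphi w_n^j+\mathcal Cw_n^j$. This sequence is $V$-valued, bounded in every $E_r$, and weakly null. We claim that
$$\mathcal Q_n(w_n,\xi_n)+\iint\Sigma_n:\nabla\xi_n\to0.\tag{4.16}$$

Fix $\eta\in(0,1)$. Take $\xi=P_h\xi_n(t)$ in (4.7), and integrate against $dt\,dh/h$ over $h<\eta$. We consider the three resulting terms.

*The first term* is $\int_I\int_\Omega\rho_n(1_{h<\eta}\mathcal Av_n,\mathcal B\xi_n)_{\mathcal H}$. We have
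$$1_{h<\eta}\mathcal Av_n-\mathcal Aw_n=\mathcal A(z_n-w_n)-1_{h>\eta}\mathcal Az_n+1_{h<\eta}\mathcal Av,$$
and $\mathcal B\xi_n$ is bounded in $L^4$. By (4.11) and (4.13), this term differs from $\mathcal Q_n(w_n,\xi_n)$ by at most $C_j\|1_{h<\eta}\mathcal Av\|_p+o(1)$ as $n\to\infty$.

*The second term* is $\iint\Sigma_n:\nabla(\xi_n-L_\eta\xi_n)$, where $L_\eta$ has the bounded, rapidly decaying symbol $\int_\eta^\infty|\hat\vartheta(h\tau)|^2\,dh/h$. Hence $L_\eta\xi_n\rightharpoonup0$ in $H^1(\mathbb R;V)$. By (4.2) and (4.6),
$$\iint\Sigma_n:\nabla L_\eta\xi_n=\iint\big[\rho_nv_n\cdot\partial_tL_\eta\xi_n+v_n\cdot(m_n\cdot\nabla)L_\eta\xi_n\big]\to0.$$

*The remainder* is estimated by the second bound in (4.8). The scalar Mikhlin theorem gives $\|P_h\xi_n\|_6\le Ch^{1/2}\|\partial^{1/2}\xi_n\|_6$. Since $d\le3$, we have $\|\xi\|_\infty\le C\|\xi\|_6^{1/2}\|\nabla\xi\|_6^{1/2}$ on $W_0^{1,6}(B)$. Thus $\|P_h\xi_n\|_{L^6_tL^\infty_x}\le C_jh^{1/4}$, and
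$$\int_0^\eta\!\int_I|R_h(t;P_h\xi_n(t))|\,dt\,\frac{dh}h\le C_j\eta^{1/8}.$$

Letting $n\to\infty$ and then $\eta\to0$ proves (4.16).

Now let $j\to\infty$, using the uniform approximation in $E_2$. Together with (4.13), (4.14) and (4.6), this gives
$$\mathcal Q_n(w_n,\varphi w_n)+\iint\varphi\chi\,S_n:\nabla w_n\to0.\tag{4.17}$$

**Step 6: conclusion.** Put $\pi_n=\varphi(\mathcal Aw_n,\mathcal Bw_n)_{\mathcal H}$. For $\hat\rho\in C_c^\infty(\mathbb R\times\Omega)$,
$$\iint\hat\rho\,\pi_n=-\frac12\iint\varphi\,\partial_t\hat\rho\int_0^\infty|P_hw_n|^2\frac{dh}h=O(\|w_n\|_2^2)\to0 .$$
By tameness, $\pi_n$ is the sum of a sequence bounded in $L^2$ and a sequence arbitrarily small in $L^1$. The bounded functions $1_I\rho_n$ converge in $L^2$ to $1_I\rho$, which can be approximated in $L^2$ by such $\hat\rho$ with $0\le\hat\rho\le\rho_+$. Therefore $\mathcal Q_n(w_n,\varphi w_n)\to0$, and (4.17) gives
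$$\iint\varphi\chi\,S_n:\nabla w_n\to0 .$$
Since $w_n$ is solenoidal, we also have
$$\iint\varphi\operatorname{tr}[(\nabla w_n)^2]=-\iint\nabla\varphi\cdot(w_n\cdot\nabla)w_n\to0 .$$
Times outside $(0,T)$ contribute $o(1)$ to the last integral, because there $\nabla w_n$ tends to $0$ in $L^p$, hence in $L^2$.

Both $S_n:\nabla w_n$ and $\operatorname{tr}[(\nabla w_n)^2]$ are equi-integrable, and $\nabla w_n-\chi(\nabla u_n-\nabla u)\to0$ in measure. Their weak limits are therefore given by the Young measure:
$$\int_Q\varphi\chi^2\langle S:(G-\nabla u)\rangle=\int_Q\varphi\chi^2\big\langle\operatorname{tr}[(G-\nabla u)^2]\big\rangle=0 .$$
Since $\chi$, $B$ and $\varphi$ are arbitrary, (4.1) follows. ∎

## 5. Proof of Theorem 1

### 5.1 Two transport lemmas

**Lemma 5.** *Let $(\rho,u,f)$ be a weak solution of $(\mathrm P_\varepsilon)$ with $\varepsilon>0$. Let $\varphi\in C_c^\infty(D)$ or $\varphi=1$, and set*
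$$a=a_\varphi(f),\qquad B=\int_Df\big[\operatorname{div}_q(M\mathbb A\nabla\varphi)+\zeta M(\nabla u)q\cdot\nabla\varphi\big].$$
*For every convex $\theta\in C^2(\mathbb R)$ and every nonnegative $\xi\in C_c^\infty([0,T)\times\mathbb R^d)$,*
$$-\int_Q\zeta\theta(a)(\partial_t\xi+u\cdot\nabla\xi)\le\int_\Omega\zeta(\rho_0)\theta(a_\varphi(f_0))\xi(0)+\int_Q\theta'(a)\big(B\xi-\varepsilon\nabla a\cdot\nabla\xi\big).\tag{5.1}$$
*Moreover, $|a|\le C$, $|B|\le C(1+|\nabla u|)$ and $\varepsilon\|\nabla a\|_{L^2(Q)}^2\le C$, with $C$ independent of $\varepsilon$.*

**Proof.** The bounds follow from $\int_DMf\le\omega$, from (1.4), and from
$$|\nabla a|^2\le4\omega\|\varphi\|_\infty^2\int_DM|\nabla_x\sqrt f|^2 .$$
By (1.3) and renormalization of (1.1), both $\partial_t(\zeta a)$ and $\partial_t\zeta$ belong to $L^2(0,T;H^1(\Omega)')$. They act on $\eta\in H^1(\Omega)$ by
$$\int_\Omega\big[(\zeta au-\varepsilon\nabla a)\cdot\nabla\eta+B\eta\big]\qquad\text{and}\qquad\int_\Omega\zeta u\cdot\nabla\eta,$$
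respectively.

We use backward differences, as in [AL]. Extend $a$ and $\zeta$ by their initial values for $t<0$, and write $\delta_hZ=(Z(t)-Z(t-h))/h$. Convexity of $\theta$ and positivity of $\zeta(t-h)$ give
$$\delta_h(\zeta\theta(a))\le\theta'(a)\,\delta_h(\zeta a)+\big(\theta(a)-a\theta'(a)\big)\,\delta_h\zeta .$$
Multiply by $\xi$, integrate over $Q$, and let $h\to0$. The right side converges, because $\theta'(a)\xi$ and $(\theta(a)-a\theta'(a))\xi$ belong to $L^2(0,T;H^1)$. Its limit is
$$\int_Q\Big[\zeta\theta(a)u\cdot\nabla\xi+\theta'(a)(B\xi-\varepsilon\nabla a\cdot\nabla\xi)-\varepsilon\theta''(a)|\nabla a|^2\xi\Big].$$
Dropping the last term, which is nonpositive, gives (5.1). ∎

A field $u\in L^2(0,T;V)$, extended by zero, has a DiPerna–Lions flow $X$ [DL, Section III]. For a.e. $x$, the curve $X(\cdot,x)$ is an absolutely continuous integral curve of $u$ starting at $x$. Each $X(t,\cdot)$ preserves Lebesgue measure and leaves $\Omega$ invariant up to a null set.

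**Lemma 6.** *Let $Z\in L^\infty(Q)$, $Z_0\in L^\infty(\Omega)$ and $B\in L^1(Q)$. Suppose that*
$$-\int_QZ(\partial_t\xi+u\cdot\nabla\xi)\le\int_\Omega Z_0\,\xi(0)+\int_QB\xi$$
*for all nonnegative $\xi\in C_c^\infty([0,T)\times\mathbb R^d)$. Then, for a.e. $x\in\Omega$,*
$$\frac d{dt}Z(t,X(t,x))\le B(t,X(t,x))\quad\text{with initial value }Z_0(x).$$

**Proof.** Extend all functions by zero outside $\Omega$. For $t<0$ put $Z=Z_0$, $u=0$, $B=0$ and $X(t,x)=x$. Then $\partial_tZ+\operatorname{div}(uZ)\le B$ in distributions on $(-1,T)\times\mathbb R^d$.

Mollify in $x$. The commutator with $u\cdot\nabla$ tends to $0$ in $L^1$ by [DL, Lemma II.1]. Then mollify in $t$ on a sufficiently smaller scale. This produces smooth $Z_j$ and integrable $B_j$ with $Z_j\to Z$ and $B_j\to B$ in $L^1_{\rm loc}$, and
$$\partial_tZ_j+u\cdot\nabla Z_j\le B_j\quad\text{a.e.}$$
Compose with $X$. Since $X$ preserves measure, a subsequence of the compositions converges in $L^1_{\rm loc}(-1,T)$ for a.e. $x$. Hence the differential inequality holds in $\mathcal D'(-1,T)$ along a.e. trajectory. Since $Z=Z_0$ for $t<0$, this is the assertion. ∎

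### 5.2 The Young measure

Let $(\rho_n,u_n,f_n)$ be as in Theorem 1, and put $\zeta_n=\zeta(\rho_n)$. By (1.4) and Korn's inequality, $u_n$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;V)$, and
$$\int_Q\big(|\nabla u_n|^2+\mathcal I(f_n)\big)\le C.\tag{5.2}$$
By (2.2), the stresses
$$S_n=\mu\big(\rho_n,\zeta_na_1(f_n)\big)\nabla^su_n+k\zeta_n\mathsf T(f_n)$$
are bounded in $L^2(Q)$. Here $a_1(f)=\int_DMf$. Pass to a subsequence with $u_n\rightharpoonup u$. Proposition 4 gives the asserted convergence of $u_n$ in $L^2(Q)$ and, by interpolation, that of $\rho_n$.

The function $|G|^2+\mathcal I(f)$ has compact sublevel sets in the Polish space $\mathbb M_0\times\mathcal X$. By (5.2) and Prokhorov's theorem for Young measures [B], a subsequence of $(\nabla u_n,f_n)$ generates a measurable family of probability measures $\nu_{t,x}$ on this space. Thus $h(\nabla u_n,f_n)\rightharpoonup\langle h\rangle$ in $L^1(Q)$ whenever $h$ is continuous and the sequence is equi-integrable. In addition,
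$$\langle G\rangle=\nabla u,\qquad\int_Q\langle|G|^2+\mathcal I(f)\rangle<\infty.\tag{5.3}$$

We verify the hypotheses of Proposition 3 for a.e. $x\in\Omega$, with
$$\nu_t=\nu_{t,X(t,x)},\qquad\mathbb B=\mathbb A/\zeta(\rho_0(x)),\qquad\text{initial datum }f_0(x,\cdot).$$
By (H3), this datum belongs to $\mathcal X$ and has finite entropy for a.e. $x$.

**Hypothesis (i).** This follows from (5.3), preservation of measure, and Fubini's theorem.

**Hypothesis (iii).** Pass to the limit in (5.1). The diffusion term is $O(\sqrt{\varepsilon_n})$. The other terms are equi-integrable continuous functions of $(\nabla u_n,f_n)$, multiplied by strongly convergent factors. Apply Lemma 6 to the resulting inequality for $Z=\zeta(\rho)\langle\theta(a_\varphi)\rangle$.

Lemma 6 applied to $\pm\rho$ shows that $\rho(t,X(t,x))=\rho_0(x)$. We may therefore divide by $\zeta(\rho_0(x))$. By (3.2), this gives (iii) for the chosen pair $(\varphi,\theta)$, for all $x$ outside a null set.

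Take a countable family of smooth $\varphi$ that is dense in $C_c^1(D)$ for the $C^1$ norm. Take also a countable family of smooth convex $\theta$ that is dense among convex $C^1$ functions for local $C^1$ convergence. One null set serves for all these pairs. The bounds
$$|a_\varphi|\le\omega\|\varphi\|_\infty,\qquad|b_\varphi|\le C\|\nabla\varphi\|_\infty\big(|G|+\mathcal I(f)^{1/2}\big)$$
then extend (iii) to every admissible pair.

**Hypothesis (ii).** Apply the preceding argument with $\varphi=1$, for which $B=0$, and with $\theta(a)=a$, $-a$ and $a^2$. Along a.e. trajectory it gives
$$\langle a_1\rangle=a_1(f_0),\qquad\langle a_1^2\rangle\le a_1(f_0)^2 .$$
Thus $a_1$ is $\nu_{t,x}$-almost surely constant for a.e. $(t,x)$. Hence $\mu(\rho,\zeta a_1(f))$ almost surely equals a number $\bar\mu(t,x)\ge\mu_-$.

By (2.3), the stress is a continuous function of $(\rho,G,f)$ on each closed set $\{\mathcal I\le R\}$. By (5.2) and (5.3), the complement of this set carries mass at most $C/R$, both for the sequence and for $\nu$. Extend the stress continuously from $\{\mathcal I\le R\}$ and let $R\to\infty$. This shows that $(\nabla u_n,S_n)$ generates the image of $\nu_{t,x}$ under
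$$(G,f)\mapsto\big(G,\ \bar\mu\,G^s+k\zeta(\rho)\mathsf T(f)\big),$$
where $G^s$ is the symmetric part of $G$.

Put $\tilde G=G-\nabla u$. We have $\langle\tilde G\rangle=0$ and $2|\tilde G^s|^2=|\tilde G|^2+\operatorname{tr}(\tilde G^2)$. The two identities (4.1) therefore give
$$\frac{\bar\mu}2\langle|\tilde G|^2\rangle+k\zeta(\rho)\langle\tilde G:\mathsf T(f)\rangle=0\qquad\text{a.e. in }Q.$$
This yields (ii) along a.e. trajectory, with $c=\mu_-/(2k\zeta_+)$.

Proposition 3 now shows that, for a.e. $x$, the measure $\nu_{t,X(t,x)}$ is a Dirac mass for a.e. $t$. The set of $(t,x)$ at which $\nu_{t,x}$ is a Dirac mass is measurable, and $X$ preserves measure. So this set has full measure in $Q$. Consequently there is a measurable $f:Q\to\mathcal X$ such that
$$(\nabla u_n,f_n)\to(\nabla u,f)\quad\text{in measure on }Q.$$

### 5.3 Passage to the limit

Since $\|f_n\|_{L^1_M(D)}\le\omega$, we obtain $f_n\to f$ in $L^p(Q;L^1_M(D))$ for every finite $p$. By (2.3), (5.2) and (5.3), $\mathsf T(f_n)\to\mathsf T(f)$ in measure. Both $\nabla u_n$ and $\mathsf T(f_n)$ are bounded in $L^2(Q)$. They therefore converge weakly in $L^2(Q)$ and strongly in $L^p(Q)$ for $p<2$. The coefficients $\mu$ and $\zeta$ converge boundedly in measure, and $u_n\to u$ in $L^2(0,T;L^4)$. Hence (1.1) and (1.2) pass to the limit.

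For (1.3), note that $\sqrt{f_n}\to\sqrt f$ strongly and $\nabla_q\sqrt{f_n}\rightharpoonup\nabla_q\sqrt f$ weakly in $L^2_M(Q\times D)$. Thus
$$\nabla_qf_n=2\sqrt{f_n}\,\nabla_q\sqrt{f_n}\rightharpoonup\nabla_qf\quad\text{in }L^1_M(Q\times D).$$
The transport and stretching terms converge because $\zeta_nf_n\to\zeta f$ in $L^p(Q;L^1_M)$ for every finite $p$, while $u_n$ and $\nabla u_n$ converge in $L^{3/2}(Q)$. By (1.4),
$$\varepsilon_n\|\nabla_xf_n\|_{L^1_M(Q\times D)}\le C\sqrt{\varepsilon_n}\to0 .$$
Therefore (1.3) holds with $\varepsilon=0$ and datum $f_0$.

Finally, extract a subsequence along which $\rho_n$, $u_n$, $\nabla u_n$, $f_n$ and $a_1(f_n)$ converge almost everywhere. In (1.4), discard the term containing $\varepsilon_n$. Apply weak lower semicontinuity to the term containing $\nabla_q\sqrt{f_n}$, and Fatou's lemma to the other terms on the left. This gives (1.4) with $\varepsilon=0$ for a.e. $t$.

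Thus $(\rho,u,f)$ is a weak solution of $(\mathrm P_0)$. This proves Theorem 1, and with Theorem 0 it proves Theorem 2. ∎

## References

[AL] H. W. Alt and S. Luckhaus, Quasilinear elliptic-parabolic differential equations, *Math. Z.* 183 (1983).

[B] E. J. Balder, A general approach to lower semicontinuity and lower closure in optimal control theory, *SIAM J. Control Optim.* 22 (1984).

[BS1] J. W. Barrett and E. Süli, Existence and equilibration of global weak solutions to kinetic models for dilute polymers I: Finitely extensible nonlinear bead-spring chains, *Math. Models Methods Appl. Sci.* 21 (2011).

[BS2] J. W. Barrett and E. Süli, Existence of global weak solutions to finitely extensible nonlinear bead-spring chain models for dilute polymers with variable density and viscosity, *J. Differential Equations* 253 (2012). Theorem numbers refer to arXiv:1112.4781.

[BDS] D. Breit, L. Diening and S. Schwarzacher, Solenoidal Lipschitz truncation for parabolic PDEs, *Math. Models Methods Appl. Sci.* 23 (2013).

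[DL] R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, *Invent. Math.* 98 (1989).

[FM] I. Fonseca and S. Müller, $\mathcal A$-quasiconvexity, lower semicontinuity, and Young measures, *SIAM J. Math. Anal.* 30 (1999).

[FMP] I. Fonseca, S. Müller and P. Pedregal, Analysis of concentration and oscillation effects generated by gradients, *SIAM J. Math. Anal.* 29 (1998).

[G] G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations*, 2nd ed., Springer, 2011.

[HS] C. He and E. Süli, Existence of large-data global weak solutions to kinetic models of nonhomogeneous dilute polymeric fluids, arXiv:2202.06445.

[LM] P.-L. Lions and N. Masmoudi, Global existence of weak solutions to some micro-macro models, *C. R. Math. Acad. Sci. Paris* 345 (2007).

[M] N. Masmoudi, Global existence of weak solutions to the FENE dumbbell model of polymeric flows, *Invent. Math.* 191 (2013), 427–500; arXiv:1004.4015.

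[P] S. Peng, Projection–lift equivalence and dissipation-tight compactness for continuum-state FENE–Markov fluids, arXiv:2607.16993.

[S1] J. Simon, Compact sets in the space $L^p(0,T;B)$, *Ann. Mat. Pura Appl.* 146 (1987).

[S2] J. Simon, Nonhomogeneous viscous incompressible fluids: existence of velocity, density, and pressure, *SIAM J. Math. Anal.* 21 (1990).
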